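\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\param}{\mathbf{c}}
\newcommand{\eqpot}{\check{Q}}
\newcommand{\Lap}{\Delta}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\erfc}{\operatorname{erfc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A local proof of boundary universality]{A local proof of boundary universality for the confined Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

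\begin{abstract}
Ameur, Kang and Seo found the edge scaling limit of the determinantal Coulomb gas under a family of boundary confinements, assuming radial symmetry or an approximate orthogonality condition. We give a short proof of their theorem which needs neither assumption. It works at any regular boundary point and covers the free boundary and the ultraweak edge at the same time. The limiting kernel is identified by testing it against functions which decay rapidly along the boundary. One cut-off and one application of H\"ormander's estimate turn such a function into a weighted polynomial.
\end{abstract}

\maketitle

\section{Introduction and main results}

The local statistics of a planar Coulomb gas at the edge of its droplet depend on how strongly the particles are pushed back when they leave it. Ameur, Kang and Seo \cite{AKS} measure this strength by a parameter $\param$. The value $\param=1$ gives the free boundary, and $\param\to\infty$ gives a hard wall along the boundary of the droplet. For $0<\param<\infty$ they obtain the edge density
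\begin{equation}\label{R}
R^{(\param)}(z)=b_\param(z+\bar z)\,e^{2(1-\param)(\re z)_+^2},\qquad
b_\param(z)=\frac1{\sqrt{2\pi}}\int_{-\infty}^0\frac{e^{-(z-t)^2/2}}{\Phi_\param(t)}\,dt,
\end{equation}
where $x_\pm=\max\{\pm x,0\}$, $\varphi(t)=\frac12\erfc(t/\sqrt2)$, and
\begin{equation}\label{Phi}
\Phi_\param(t)=\varphi(t)+\frac1{\sqrt\param}\Big(1-\varphi\Big(\frac t{\sqrt\param}\Big)\Big)e^{(1-\param)t^2/(2\param)}.
\end{equation}
The ``ultraweak'' case $\param=0$ corresponds to $\Phi_0(t)=\varphi(t)-e^{-t^2/2}/(\sqrt{2\pi}\,t)$, $t<0$.

The proof in \cite{AKS} follows Hedenmalm and Wennman \cite{HW}, who settled the free boundary case through asymptotics of orthogonal polynomials. It relies on Laplacian growth and on quasipolynomials having two properties, called (P1) and (P2). The second of these is verified only for radial potentials.

The closest earlier work is by Cronvall and Wennman \cite{CW}, who treat $\param=1$ and $\param=\infty$ without orthogonal polynomials and without symmetry. They bound the limiting density from above using normal families and the Paley--Wiener theorem, and we take that step from them. For the lower bound they construct trial kernels. These are sums of wave functions peaking along curves near the boundary, built by discretizing an auxiliary Riesz mass, and their decay comes from cancellation in the sum. As explained in \cite{CW}, the reason for this construction is that the usual localization by $\dbar$-estimates breaks down at the edge.

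Our point is that there is no need to localize the kernel, which decays slowly along the boundary. It is enough to localize a dense class of test functions, and these can be chosen to decay faster than any power. The crudest form of H\"ormander's estimate then suffices. The entire global construction, in either approach, is replaced by Lemma \ref{approx} below.

\subsection{Basic setup}
Write $\Lap=\partial\dbar$ and $dA=dx\,dy/\pi$. Let $Q:\C\to\R\cup\{+\infty\}$ be lower semicontinuous, with
$$\liminf_{\zeta\to\infty}\frac{Q(\zeta)}{\log|\zeta|^2}>1.$$
The \emph{droplet} $S$ is the compact support of the equilibrium measure $\sigma$ of $Q$. We assume that $Q$ is finite and real-analytic in a neighborhood of $S$. The \emph{obstacle function} is $\eqpot(\zeta)=\int\log|\zeta-\eta|^2\,d\sigma(\eta)+\gamma$, where the constant $\gamma$ is chosen to make $\eqpot=Q$ on $S$. We use the following standard facts \cite{HM,ST}: $\eqpot$ is subharmonic and $C^{1,1}$ on $\C$, it is harmonic off $S$, it satisfies $\eqpot\le Q$, and
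\begin{equation}\label{growth}
\eqpot(\zeta)=\log(1+|\zeta|^2)+O(1),\qquad \zeta\in\C.
\end{equation}

Fix $\param$ with $0\le\param<\infty$ and put
$$Q^{(\param)}=\eqpot+\param\,(Q-\eqpot),\qquad Q^{(0)}=\eqpot.$$
Let $\calP_n$ be the space of polynomials of degree at most $n-1$ which belong to $L^2(e^{-nQ^{(\param)}}dA)$, and let $\mathbf k_n$ be its reproducing kernel. The \emph{confined Coulomb gas} $\{\zeta_j\}$ has joint density proportional to
$$\prod_{j<l}|\zeta_j-\zeta_l|^2\prod_j e^{-nQ^{(\param)}(\zeta_j)}$$
and consists of $\dim\calP_n$ particles. This number is $n$ if $\param>0$ and $n-1$ if $\param=0$. The gas is determinantal with kernel
$$\mathbf K_n(\zeta,\eta)=\mathbf k_n(\zeta,\eta)\,e^{-nQ^{(\param)}(\zeta)/2-nQ^{(\param)}(\eta)/2}.$$

\subsection{Scaling limit}
Consider a \emph{regular} point of $\partial S$. By this we mean that $\Lap Q>0$ at the point, and that nearby $\partial S$ is a nonsingular real-analytic arc with $S$ on one side. Choose coordinates in which the point is $0$ and the exterior normal is $1$. Set
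$$\lambda=\Lap Q(0),\qquad r_n=(n\lambda)^{-1/2},\qquad z_j=\zeta_j/r_n.$$
The rescaled process $\{z_j\}$ has kernel $K_n(z,w)=r_n^2\,\mathbf K_n(r_nz,r_nw)$. Multiplication of a kernel by a \emph{cocycle} $e^{i\theta(z)-i\theta(w)}$, with $\theta$ real and continuous, does not change the process.

\begin{thm}\label{main}
Let $0\le\param<\infty$ and let $0$ be a regular boundary point. The kernels $K_n$ are uniformly bounded, and there are cocycles $c_n$ such that $c_nK_n$ converges locally uniformly on $\C^2$ to
$$K(z,w)=e^{z\bar w-|z|^2/2-|w|^2/2}\;b_\param(z+\bar w)\;e^{(1-\param)((\re z)_+^2+(\re w)_+^2)}.$$
The process $\{z_j\}$ converges in distribution to the unique determinantal point field with kernel $K$, whose $1$-point function is $R^{(\param)}$.
\end{thm}

This contains the universality theorem \cite[Theorem 1.2]{AKS}. We do not assume radial symmetry or (P1) and (P2), so the result also answers the universality question left open in the last section of \cite{AKS}. The droplet need not be connected, the point need not lie on the outer boundary, and nothing is assumed about the rest of $\partial S$.

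\begin{cor}\label{ward}
The function $R=R^{(\param)}$ is strictly positive and satisfies, in the sense of distributions, the Ward equation
$$\dbar\calC=R-1-\Lap\log R+(1-\param)\1_{\re z>0},\qquad
\calC(z)=\int_\C\frac{|K(z,w)|^2}{R(z)\,(z-w)}\,dA(w).$$
\end{cor}

Together with Theorem \ref{main}, this recovers the structure theorem \cite[Theorem 1.1]{AKS} and the existence of the ultraweak point field \cite[Theorem 1.3]{AKS}.

\begin{rmk*}
In \cite{AKS} the ultraweak field is a limit, as $\param\to0$, of scaling limits. Here it is itself a scaling limit, for $N=n-1$ particles in the potential $(1+\frac1N)\eqpot$. Weakly confined gases of this type are studied in \cite{BGZ}.
\end{rmk*}

\subsection{Plan of this paper}
Section \ref{sec:apriori} proves two standard estimates, and Section \ref{sec:space} describes the limiting space of entire functions. The new step is in Section \ref{sec:approx}. Theorem \ref{main} is proved in Section \ref{sec:limit}, and the corollary in Section \ref{sec:ward}. No result from \cite{AKS,CW,HW} is used.

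\subsection{Index of notation}
We write $z=x+iy$, and $\langle f,g\rangle_\psi=\int_\C f\bar g\,e^{-\psi}\,dA$ with corresponding norm $\|f\|_\psi$. The disc $\{|z|\le n^{1/6}\}$ is denoted by $D_n$. Throughout, $n$ is large, and constants $C$ do not depend on $n$ or $z$.

\section{Boundary universality: a priori estimates}\label{sec:apriori}

The two lemmas of this section are well known; compare \cite{AHM,AKM} and \cite[Section 3]{AKS}. We include their proofs.

\begin{lem}\label{taylor}
There is a holomorphic polynomial $H$ such that, as $\zeta\to0$,
$$Q=\re H+2\lambda(\re\zeta)^2+O(|\zeta|^3),\qquad Q-\eqpot=2\lambda(\re\zeta)_+^2+O(|\zeta|^3).$$
\end{lem}

\begin{proof}
The second-order Taylor polynomial of $Q-2\lambda(\re\zeta)^2$ at $0$ is harmonic. This gives the first formula.

Since $Q$ and the boundary arc are analytic, some harmonic function near $0$ agrees with $Q$ on the arc. By Schwarz reflection, $\eqpot|_{S^c}$ therefore continues to a harmonic function $V$ near $0$. As $\eqpot$ is $C^1$ and equals $Q$ on $S$, both $Q-V$ and its gradient vanish on the arc. Hence the Hessian of $Q-V$ at $0$ annihilates the vertical direction. Its trace is $4\lambda$, so $Q-V=2\lambda(\re\zeta)^2+O(|\zeta|^3)$. Finally, $Q-\eqpot=(Q-V)\1_{S^c}$ near $0$, and $\1_{S^c}$ differs from $\1_{\re\zeta>0}$ only where $\re\zeta=O(|\zeta|^2)$.
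\end{proof}

We introduce two rescaled weights and their limits:
\begin{align*}
W_n(z)&=n\,(Q^{(\param)}-\re H)(r_nz), & W(z)&=2x_-^2+2\param x_+^2,\\
U_n(z)&=n\,(\eqpot-\re H)(r_nz), & U(z)&=2x_-^2.
\end{align*}
Then $U_n\le W_n$ and $U\le W$ everywhere. By Lemma \ref{taylor},
\begin{equation}\label{weights}
|W_n-W|+|U_n-U|\le Cn^{-1/2}|z|^3\le C\qquad\text{on }D_n.
\end{equation}
In particular, $W_n\to W$ and $U_n\to U$ locally uniformly.

Let $\calH_n$ be the space of entire functions
\begin{equation}\label{gauge}
f(z)=r_n\,p(r_nz)\,e^{-nH(r_nz)/2},\qquad p\in\calP_n,
\end{equation}
with the norm $\|f\|_{W_n}=\|p\|_{nQ^{(\param)}}$. Let $k_n$ be its reproducing kernel. Since $p\mapsto f$ is unitary,
\begin{equation}\label{Kn}
K_n(z,w)=k_n(z,w)\,e^{-W_n(z)/2-W_n(w)/2}\qquad\text{up to a cocycle.}
\end{equation}

\begin{lem}\label{bound}
For all $z,w\in\C$ we have $|k_n(z,w)|\le Ce^{U_n(z)/2+U_n(w)/2}$.
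\end{lem}

\begin{proof}
Let $p\in\calP_n$ have norm one, and let $a\in S$. Since $Q^{(\param)}$ is $C^{1,1}$ near $S$, there is $\alpha\in\C$ such that
$$nQ^{(\param)}(\zeta)\le n\eqpot(a)+n\re\big(\alpha(\zeta-a)\big)+C\qquad\text{for }|\zeta-a|\le n^{-1/2},$$
with $C$ independent of $a$. Apply the mean value inequality on this disc to $|p(\zeta)e^{-n\alpha(\zeta-a)/2}|^2$. It gives $|p(a)|^2\le Cne^{n\eqpot(a)}$.

The function $\log|p|^2-n\eqpot$ is subharmonic off $S$ and tends to $-\infty$ at infinity. By the maximum principle, $|p|^2\le Cne^{n\eqpot}$ on all of $\C$. Thus $|f|^2\le Ce^{U_n}$ for every unit vector $f\in\calH_n$, which means that $k_n(z,z)\le Ce^{U_n(z)}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Structure of the limiting space}\label{sec:space}

Let $\calH$ be the space of entire functions $F$ with $\|F\|_W<\infty$ which are bounded in every half-plane $\{\re z>-a\}$. Put
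$$\calL h(z)=\int_{-\infty}^0e^{tz}h(t)\,dt,\qquad m(t)=2\int_\R e^{2tx-W(x)}\,dx\quad(t<0).$$
Substituting $s=2x$ and completing squares, we find
\begin{equation}\label{m}
m(t)=\int_{-\infty}^0e^{ts-s^2/2}\,ds+\int_0^\infty e^{ts-\param s^2/2}\,ds=\sqrt{2\pi}\,e^{t^2/2}\,\Phi_\param(t).
\end{equation}

The next lemma is the spectral embedding of \cite{CW}, adapted to the weight $W$; for $\param=1$ see also \cite{HH}. We use the Paley--Wiener theorem \cite[Theorem 19.2]{Ru}: each function in the Hardy space $H^2$ of $\{\re z>-a\}$ equals $\calL h$ for a unique $h$ with $e^{-at}h\in L^2(-\infty,0)$.

\begin{lem}\label{PW}
Every $F\in\calH$ has the form $F=\calL h$. If $\calL g$ and $\calL h$ belong to $\calH$, then
$$\langle\calL g,\calL h\rangle_W=\int_{-\infty}^0g\,\bar h\,m\,dt.$$
\end{lem}

\begin{proof}
By Fubini's theorem, $F$ is square integrable on the line $\re z=-a$ for almost every $a>0$. To the right of such a line $F$ is bounded. It is therefore the Poisson integral of its boundary values, and so lies in $H^2$. Hence $F=\calL h$ there, and by uniqueness $h$ does not depend on $a$. Plancherel's theorem gives
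$$\int_\R|F(x+iy)|^2\,dy=2\pi\int_{-\infty}^0e^{2tx}|h(t)|^2\,dt,\qquad x\in\R.$$
Integrate against $e^{-W(x)}\,dx/\pi$ and polarize.
\end{proof}

\section{Approximation by weighted polynomials}\label{sec:approx}

A \emph{test function} is a function $f=\calL g$ with $g\in C_c^\infty(-\infty,0)$. If $g$ is supported in $[-a,0)$, then $N$ integrations by parts give $|z^Nf(z)|\le C_Ne^{ax_-}$. Since $ax_-\le x_-^2+a^2/4$, it follows that
\begin{equation}\label{decay}
|f(z)|\,e^{-U(z)/2}\le C_N(1+|z|)^{-N},\qquad z\in\C,\quad N=0,1,2,\dots
\end{equation}
In particular, $f\in\calH$.

We now cut $f$ off and correct it, as one does for peak sections in the bulk \cite{Ti,Be,AHM}. There one uses strict subharmonicity of the weight, which $\eqpot$ lacks outside $S$. We use instead the following form of H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}: if $\psi$ is subharmonic on $\C$ and $\|v\|_\psi<\infty$, then $\dbar u=v$ has a solution with
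\begin{equation}\label{hormander}
\int_\C\frac{|u|^2e^{-\psi}}{(1+|z|^2)^2}\,dA\le\|v\|_\psi^2.
\end{equation}
This will cost a factor $n^2$, which \eqref{decay} absorbs.

Fix a smooth function $\chi$ supported in the unit disc, with $0\le\chi\le1$ and $\chi=1$ for $|z|\le\frac12$. Put $\chi_n(z)=\chi(n^{-1/6}z)$.

\begin{lem}\label{approx}
For each test function $f$ there are $f_n\in\calH_n$ such that $\|f_n-\chi_nf\|_{W_n}\to0$ and $f_n\to f$ pointwise.
\end{lem}

\begin{proof}
The function $v_n=f\,\dbar\chi_n$ is supported where $\frac12n^{1/6}\le|z|\le n^{1/6}$, and $\int|\dbar\chi_n|^2\,dA$ does not depend on $n$. By \eqref{weights} and \eqref{decay} with $N=9$,
$$\|v_n\|_{U_n}^2\le Cn^{-3}.$$
Consider the subharmonic weight
$$\psi_n(z)=(n-2)\,\eqpot(r_nz)-n\re H(r_nz)=U_n(z)-2\eqpot(r_nz).$$
By \eqref{growth}, $e^{-\psi_n}$ is comparable to $(1+r_n^2|z|^2)^2e^{-U_n}$, uniformly in $n$ and $z$. Since $1+r_n^2|z|^2\ge r_n^2(1+|z|^2)$, we get
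$$e^{-U_n}\le\frac{Cn^2e^{-\psi_n}}{(1+|z|^2)^2}\quad\text{on }\C,\qquad\qquad e^{-\psi_n}\le Ce^{-U_n}\quad\text{on }D_n.$$
So \eqref{hormander} provides a solution of $\dbar u_n=v_n$ with
$$\|u_n\|_{W_n}^2\le\|u_n\|_{U_n}^2\le Cn^2\|v_n\|_{U_n}^2\le C/n.$$

The function $f_n=\chi_nf-u_n$ is entire and $\|f_n\|_{U_n}<\infty$. Write it in the form \eqref{gauge} with $p$ entire. Then $\|p\|_{n\eqpot}<\infty$, so $\int|p|^2(1+|\zeta|^2)^{-n}\,dA<\infty$ by \eqref{growth}. This forces $p$ to be a polynomial of degree at most $n-2$. As $\eqpot\le Q^{(\param)}$, we conclude that $f_n\in\calH_n$.

On any fixed disc, for large $n$, the function $u_n=f-f_n$ is holomorphic and $W_n$ is uniformly bounded. Hence $u_n\to0$ pointwise, by the mean value inequality.
\end{proof}

\section{Identification of the scaling limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bound} and \eqref{weights}, the functions $k_n(z,w)$, which are holomorphic in $(z,\bar w)$, form a normal family. Pass to any locally uniformly convergent subsequence and call its limit $k$. Fix $w$, and put $F_n=k_n(\cdot,w)$ and $F=k(\cdot,w)$. Then
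$$|F_n|\le Ce^{U_n/2},\qquad \|F_n\|_{W_n}^2=k_n(w,w)\le C.$$
Hence $|F|\le Ce^{U/2}$, and $\|F\|_W<\infty$ by Fatou's lemma. Thus $F\in\calH$, and Lemma \ref{PW} gives $F=\calL h$ for some $h$.

Let $f=\calL g$ be a test function and take $f_n$ from Lemma \ref{approx}. By the reproducing property and the Cauchy--Schwarz inequality,
$$f_n(w)=\langle f_n,F_n\rangle_{W_n}=\int_{D_n}\chi_nf\,\overline{F_n}\,e^{-W_n}\,dA+o(1).$$
Using $U_n\le W_n$, \eqref{weights} and \eqref{decay}, we bound the integrand on $D_n$ by
$$C|f|\,e^{-U_n/2}\le C|f|\,e^{-U/2}\le C(1+|z|)^{-3}.$$
Dominated convergence now gives $f(w)=\langle f,F\rangle_W$. By Lemma \ref{PW}, this says that
$$\int_{-\infty}^0g(t)\,e^{tw}\,dt=\int_{-\infty}^0g(t)\,\overline{h(t)}\,m(t)\,dt\qquad\text{for all }g\in C_c^\infty(-\infty,0).$$
Therefore $h(t)=e^{t\bar w}/m(t)$ almost everywhere, and by \eqref{m},
\begin{equation}\label{k}
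k(z,w)=\int_{-\infty}^0\frac{e^{t(z+\bar w)}}{m(t)}\,dt=e^{(z+\bar w)^2/2}\,b_\param(z+\bar w).
\end{equation}
The limit does not depend on the subsequence, so the full sequence $k_n$ converges to $k$. Since $W=2x^2-2(1-\param)x_+^2$, we have
$$k(z,w)\,e^{-W(z)/2-W(w)/2}=e^{i\im(z^2-w^2)/2}\,K(z,w).$$
In view of \eqref{Kn}, this proves that $c_nK_n\to K$ locally uniformly for suitable cocycles $c_n$. The bound $|K_n|\le C$ follows from Lemma \ref{bound} and $U_n\le W_n$.

The passage to point fields is routine. The kernel $K$ is continuous and Hermitian. As a locally uniform limit of projection kernels, it satisfies $0\le K\le I$ on $L^2(dA)$, and it is locally of trace class by Mercer's theorem. By the Macchi--Soshnikov theorem \cite[Theorem 3]{So}, a Hermitian kernel with these two properties defines a unique determinantal point field. For continuous, compactly supported $\theta:\C\to[0,1]$,
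$$\mathbb E\prod_j(1-\theta(z_j))=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{\C^l}\det\big(K_n(w_i,w_j)\big)_{i,j=1}^l\prod_{i=1}^l\theta(w_i)\,dA(w_i).$$
The determinants converge, and they are at most $C^l$ by Hadamard's inequality. So the Laplace functionals converge to that of the limiting field, which is convergence in distribution. Finally, $K(z,z)=R^{(\param)}(z)$. This function determines the field, because $k$ is determined by its diagonal values $R^{(\param)}e^W$.
\end{proof}

\section{Ward's equation}\label{sec:ward}

Rescaled Ward equations were introduced in \cite{AKM}. Once the kernel is known, the equation is a consequence of the reproducing property.

\begin{proof}[Proof of Corollary \ref{ward}]
Positivity is clear from \eqref{R}. We saw above that $k(\cdot,z)\in\calH$. By \eqref{k} and Lemma \ref{PW}, $\langle F,k(\cdot,z)\rangle_W=F(z)$ for all $F\in\calH$. Fix $z_0$ and let $E=k(\cdot,z_0)$, which has no zeros near $z_0$. For $z$ near $z_0$, the function
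$$F(w)=\frac1{z-w}\Big(\frac{k(w,z)}{k(z,z)}-\frac{E(w)}{E(z)}\Big)$$
belongs to $\calH$. Reproducing its value at $z$ gives
$$\calC(z)-\frac1{E(z)}\int_\C\frac{E(w)\,k(z,w)}{z-w}\,e^{-W(w)}\,dA(w)=\frac{E'(z)}{E(z)}-\partial\log k(z,z).$$
The integrand is holomorphic in $z$, apart from a simple pole at $z=w$ with residue $E(w)R(w)$. So $\dbar$ of the integral is $ER$. (Fubini's theorem applies since $E$ and, by the mean value inequality, $\sup_{|z-z_0|\le1}|k(z,\cdot)|$ lie in $L^2(e^{-W})$.) Hence $\dbar\calC=R-\Lap\log k(z,z)$. It remains to note that $\log k(z,z)=\log R+W$ and $\Lap W=1-(1-\param)\1_{\re z>0}$.
\end{proof}

\section{Summary and outlook}

The scaling limit follows from a Taylor expansion at one point, the maximum principle, the Paley--Wiener theorem and H\"ormander's estimate. The geometry of the droplet away from that point enters only through the general properties of $\eqpot$. The argument is the same for every $\param\in[0,\infty)$, and the function $\Phi_\param$ appears through the Laplace transform \eqref{m} of the limiting weight.

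Since the proof uses compactness, it gives no rate of convergence, nor the expansions of orthogonal polynomials found in \cite{HW}. We have not treated the endpoint $\param=\infty$, for which see \cite{CW}. Neither have we treated the Gumbel law for the maximum modulus \cite[Theorem 1.4]{AKS}, a separate result which concerns distances of order $\sqrt{\log n/n}$ from the droplet. It would be interesting to know whether a quantitative form of Lemma \ref{approx} can reach that scale for non-radial potentials.

\end{document}
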